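# A short proof of formality for Springer motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberhardt and Stroppel proved that, under a purity and a finiteness hypothesis, Springer motives over $\overline{\mathbb F}_p$ form the graded perfect derived category of their extension algebra, and that $\ell$-adic realisation is a degrading functor on them. We give a short proof of the full theorem. All its assertions follow from one parity property. We show that, on a variety with finitely many orbits, this property can be checked at points after forgetting the group. The proof uses no weight structures, no classification of equivariant Tate motives, and no computation of the Chow ring or cohomology ring of a classifying space.

## 1. Introduction

### The theorem

Let $k=\overline{\mathbb F}_p$. Varieties are quasi-projective $k$-schemes. Groups are smooth linear algebraic groups, not necessarily connected or reductive. Fix any prime $\ell\ne p$, and let $\Lambda$ be $\mathbb Q$ or $\mathbb Q_\ell$.

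We write $\mathrm{DM}_G(X,\Lambda)$ for equivariant motivic sheaves, $\mathbf 1$ for the unit object, and
$$R:\mathrm{DM}_G(X,\Lambda)\to \mathrm D_G(X,\mathbb Q_\ell)$$
for the $\ell$-adic realisation. Fix an isomorphism $\mathbb Q_\ell(1)\cong\mathbb Q_\ell$, and hence $R\circ(1)\cong R$. Put $\langle n\rangle=(n)[2n]$.

The motive of a variety $a:F\to\mathrm{pt}$ is $\mathrm M(F)=a_!a^!\mathbf 1$. A motive over $k$ is *pure Tate* if it is a direct summand of a finite sum of objects $\mathbf 1\langle n\rangle$.

Let $\mu_i:\widetilde{\mathcal N}_i\to\mathcal N$, $i\in I$, be proper $G$-equivariant maps with each $\widetilde{\mathcal N}_i$ smooth, and put $P_i=\mu_{i!}\mathbf 1$. The category $\mathrm{DM}^{Spr}_G(\mathcal N,\Lambda)$ of *Springer motives* is the thick subcategory generated by all $P_i(n)$. Likewise $\mathrm D^{Spr}_G(\mathcal N,\mathbb Q_\ell)$ is generated by the objects $RP_i=\mu_{i!}\mathbb Q_\ell$. The extension algebras, graded by $n$, are
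$$E=\bigoplus_{n,i,j}\mathrm{Hom}_{\mathrm{DM}_G(\mathcal N,\mathbb Q)}(P_i,P_j\langle n\rangle),\qquad E^{\text{ét}}_\ell=\bigoplus_{n,i,j}\mathrm{Hom}(RP_i,RP_j\langle n\rangle).$$
The algebra $E$ is locally unital, with idempotents $e_i=\mathrm{id}_{P_i}$. Let $\mathrm D^{\mathbb Z}_{\rm perf}(E)$ be the bounded homotopy category of finitely generated graded projective right $E$-modules.

**Theorem** (Eberhardt–Stroppel [ES, Theorem 4.9]). *Assume that, for every $i$,*

- **(PT)** *$\mathrm M(\mu_i^{-1}(x))$ is pure Tate for every $x\in\mathcal N(k)$;*
- **(FO)** *$\mu_i(\widetilde{\mathcal N}_i)$ has finitely many $G$-orbits.*

*Then:*

1. *There is a triangulated equivalence $\mathrm{DM}^{Spr}_G(\mathcal N,\mathbb Q)\simeq \mathrm D^{\mathbb Z}_{\rm perf}(E)$.*
2. *Realisation induces an isomorphism of graded algebras $E\otimes_{\mathbb Q}\mathbb Q_\ell\cong E^{\text{ét}}_\ell$.*
3. *The functor $R:\mathrm{DM}^{Spr}_G(\mathcal N,\mathbb Q_\ell)\to \mathrm D^{Spr}_G(\mathcal N,\mathbb Q_\ell)$ is degrading with respect to $(1)$. That is, for all objects $K,L$ it induces a bijection*
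$$\bigoplus_{n\in\mathbb Z}\mathrm{Hom}(K,L(n))\xrightarrow{\ \sim\ }\mathrm{Hom}(RK,RL).$$

Hypothesis (PT) is imposed with coefficients in $\mathbb Q$. It then holds with coefficients in $\mathbb Q_\ell$ by extension of scalars.

### Earlier proofs

Eberhardt [Eb1] treated the Springer resolution. The general theorem is proved in [ES], building on Soergel–Virk–Wendt [SVW]. That is the only proof of the full statement that I know.

Two later papers prove variants for reduced motives. Landim [La] extends assertion 1 to more general coefficient rings. He treats stabilisers as [ES] does, through unipotent radicals, component groups and Krishna's computations. Eberhardt [Eb2, §3] gives a short argument in characteristic zero using weight complexes. He assumes that the Steinberg stack is cellular, in place of (PT) and (FO).

### What is new

What is new here is the proof. The difficulty in the theorem lies at a point with stabiliser $H$. In [ES] the pure Tate objects of $\mathrm{DM}_H(\mathrm{pt})$ are classified, and their extension algebra is computed both motivically and $\ell$-adically.

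We do neither. We show directly that the vanishing and comparison statements we need pass from a motive over $k$ to *any* $H$-equivariant lift of it (Proposition 2). This requires no Tate hypothesis, and it treats motivic and $\ell$-adic cohomology together.

| Step | Input in [ES] | Here |
|---|---|---|
| Objects at a point | A weight structure on equivariant Tate motives and the description of its heart [SVW, II.4.5, II.4.10] | Not needed |
| Vanishing at a point | Chow ring and higher Chow groups of a reductive group's classifying space [EG, Kr]; twisted group algebras for $\pi_0(H)$ [SVW, A.2] | Proposition 2 |
| $\ell$-adic comparison | A parallel $\ell$-adic computation and a second induction on orbits | Part of the same argument |
| Equivalence of categories | Bondarko's construction of weight structures [Bon]; Sosnilo's weight complex functor [So] | Truncation of a dg category |

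The individual tools are classical. Induction on orbits with parity vanishing appears in [JMW, SVW, ES]. Carrying a cycle class comparison through localisation sequences follows Totaro [To] and Virk [Vi]. Passing to a maximal torus is the splitting principle, and the transfer we use is a form of that of Becker–Gottlieb [BG] and Dold–Puppe [DP]. The truncation argument is Keller's [Ke, §9]. No result of [ES] is used, nor any of the theory of equivariant Tate motives in [SVW].

## 2. Standard facts

We write $\mathrm{DM}([X/G])=\mathrm{DM}_G(X,\Lambda)$. This category depends only on the quotient stack, by the induction equivalence. In particular, for $H\subset G$ we identify $[(G/H)/G]$ with $\mathcal BH=[\mathrm{pt}/H]$.

Let $\pi:X\to[X/G]$ be the atlas, so that $\pi^*$ forgets the group. All our objects $K$ are constructible, meaning that $\pi^*K$ is. All our maps of stacks come from equivariant maps of varieties.

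We use the following formalism. See [Ay, CD] for varieties, and [SVW, Chapter I], [RS, §2], [Kh, Appendix A] for quotient stacks.

**(F1) Descent.** The category $\mathrm{DM}([X/G])$ is the limit of the dg categories $\mathrm{DM}(G^s\times X)$, $s\geq0$, over the bar construction. Thus it is idempotent complete and has a dg enhancement, $\pi^*$ is conservative, and
$$\mathrm{RHom}(K,L)=\operatorname{holim}_s\ \mathrm{RHom}(K|_{G^s\times X},L|_{G^s\times X}).$$

**(F2) Six operations.** The functors $f^*,f_*,f_!,f^!$ preserve constructibility, commute with forgetting the group, and satisfy base change and the projection formula. Moreover:

- A closed immersion $z$ with open complement $u$ gives a triangle $z_*z^!K\to K\to u_*u^!K\to$.
- If $f$ is proper, then $f_!=f_*$. If $f$ is smooth of relative dimension $d$, then $f^!=f^*\langle d\rangle$. If $f$ is smooth and proper, then $f_*\mathbf 1$ is dualisable.
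- If the underlying map of varieties is a projection $\mathbb A^d\times X\to X$, then $\mathrm{id}\cong f_*f^*$.
- If $f$ is a finite universal homeomorphism, then $f_*$ is an equivalence [CD, 2.1.9 and 14.3.3], so $f_*f^!\cong\mathrm{id}$.

**(F3) Realisation** ([Ay], [SVW, Proposition I.9.3]). The functor $R$ is triangulated and symmetric monoidal, and takes constructible objects to bounded complexes. It commutes with the induction equivalence and with the above operations and their adjunctions.

**(F4) The point.** The group $\mathrm{Hom}_{\mathrm{DM}(k)}(\mathbf 1,\mathbf 1(n)[m])$ is the weight $n$ part of $K_{2n-m}(k)\otimes\Lambda$ [CD, 14.2.14]. The higher $K$-groups of $k$ are torsion by Quillen [Qu]. So this group is $\Lambda$ for $m=n=0$, and zero otherwise. We also use $\mathrm M(\mathbb G_m^r)=(\mathbf 1\oplus\mathbf 1(1)[1])^{\otimes r}$.

From group theory [Bor] we need two facts. Let $T\subset B\subset H^\circ$ be a maximal torus and a Borel subgroup. Then $B/T$ is an affine space. The variety $H/B$ is smooth, projective and paved by Bruhat cells, so its $\ell$-adic Euler characteristic is positive.

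## 3. Even motives

For $K\in\mathrm{DM}([X/G])$ put
$$h^{m,n}(K)=\mathrm{Hom}(\mathbf 1,K(n)[m])\otimes_\Lambda\mathbb Q_\ell,\qquad h^m_\ell(K)=\mathrm{Hom}(\mathbb Q_\ell,RK[m]).$$
Realisation gives natural maps $h^{m,n}(K)\to h_\ell^m(K)$.

**Definition.** The object $K$ is *even* if

- **(a)** $h^{m,n}(K)=0$ whenever $m\neq2n$;
- **(b)** $h_\ell^m(K)=0$ whenever $m$ is odd;
- **(c)** $h^{2n,n}(K)\to h_\ell^{2n}(K)$ is bijective for every $n$.

**Lemma 1.** *Even objects are closed under $\langle\pm1\rangle$, direct summands and extensions. An object $f_*K$ is even if and only if $K$ is. Pure Tate motives over $k$ are even.*

*Proof.* Twists and summands are clear. Let $K'\to K\to K''\to$ be a triangle with $K'$ and $K''$ even. The long exact sequences give (a) and (b) for $K$. They also break into short exact sequences for $h^{2n,n}$ and $h^{2n}_\ell$, so the five lemma gives (c).

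The second assertion follows from the adjunction $f^*\dashv f_*$ and (F3). The third holds because $\mathbf 1\in\mathrm{DM}(k)$ is even by (F4). ∎

**Proposition 2.** *Let $H$ be a linear algebraic group and $K\in\mathrm{DM}(\mathcal BH)$. If the underlying motive $K_0=\pi^*K$ is even, then $K$ is even.*

*Proof.* Consider the chain of subgroups
$$1\subset\mathbb G_m\subset\mathbb G_m^2\subset\dots\subset T\subset B\subset H.$$
Restriction to a subgroup does not change $K_0$, so we may climb the chain one step at a time. Rename the step $H'\subset H$, and let
$$q:\mathcal BH'=[(H/H')/H]\longrightarrow\mathcal BH.$$
By induction $q^*K$ is even. Hence $C=q_*q^*K$ is even by Lemma 1. There are three kinds of step, and in each we recover $K$ from $C$.

*Case 1: $H'$ is a maximal torus of a connected solvable group $H$.* Then $H/H'$ is an affine space, so $K\cong C$.

*Case 2: $H'$ is a Borel subgroup of $H^\circ$.* Then $q$ is smooth and proper, so the ring object $A=q_*\mathbf 1$ is dualisable. Let $\eta:\mathbf 1\to A$ be its unit. Let
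$$\tau:A\to A\otimes A^\vee\to\mathbf 1$$
be its trace map: the first arrow is adjoint to multiplication, and the second is evaluation. Then $\tau\eta$ is the categorical trace of $\mathrm{id}_A$.

Symmetric monoidal functors preserve traces. So $R\pi^*(\tau\eta)$ is the Euler characteristic of $H/H'$, which is nonzero. Thus $\pi^*(\tau\eta)$ is a nonzero element of the field $\mathrm{End}_{\mathrm{DM}(k)}(\mathbf 1)=\Lambda$. Since $\pi^*$ is conservative, $\tau\eta$ is invertible.

Therefore $K$ is a direct summand of $A\otimes K$. By the projection formula $A\otimes K\cong C$, so $K$ is even.

*Case 3: $H=H'\times\mathbb G_m$ is a torus.* Let $H$ act on $\mathbb A^1$ through the last factor. Let $\lambda:[\mathbb A^1/H]\to\mathcal BH$ be the projection and $z$ the zero section. The complement of the zero section is $\mathcal BH'$.

Apply $\lambda_*$ to the localisation triangle of $\lambda^*K$. Since $\lambda_*\lambda^*K=K$ and $z^!\lambda^*K=z^!\lambda^!K\langle-1\rangle=K\langle-1\rangle$, we get the Gysin triangle
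$$K\langle-1\rangle\to K\to C\to.$$
Let $C_r$ be a cone of the $r$-fold composite $K\langle-r\rangle\to K$. By the octahedral axiom, $C_r$ is an iterated extension of $C,C\langle-1\rangle,\dots,C\langle1-r\rangle$. So it is even.

Choose $c$ such that the bounded complex $RK_0$ has no cohomology in degrees below $2c$. We claim that
$$h^m_\ell(K)=0\ \text{ for } m<2c,\qquad h^{m,n}(K)=0\ \text{ for } n<c\text{ and all }m.\tag{1}$$
The first statement holds because $RK$ has no cohomology sheaves in degrees below $2c$. The second holds for $K_0$, because $K_0$ is even. To pass to $K$, use (F1):
$$\mathrm{RHom}(\mathbf 1,K(n))=\operatorname{holim}_s\ \mathrm{RHom}_{\mathrm{DM}(k)}(\mathrm M(H^s),K_0(n)).$$
Each $\mathrm M(H^s)$ is a finite sum of objects $\mathbf 1(t)[t]$ with $t\ge0$. So for $n<c$ every term on the right is acyclic. This proves (1).

Now fix $m$ and $n$. The groups of $K\langle-r\rangle$ are $h^{m-2r,n-r}(K)$ and $h_\ell^{m-2r}(K)$. By (1) they vanish for large $r$, as do those with $m+1$ in place of $m$. So for large $r$ the map $K\to C_r$ is bijective on both $h^{m,n}$ and $h^m_\ell$. Each instance of (a), (b) or (c) therefore passes from $C_r$ to $K$. ∎

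For $x\in X(k)$ we also write $x:\mathrm{pt}=[G/G]\to[X/G]$ for the induced map.

**Corollary 3.** *Suppose that $G$ has finitely many orbits on $X$, and let $K\in\mathrm{DM}([X/G])$. If $x^!K\in\mathrm{DM}(k)$ is even for every $x\in X(k)$, then $K$ is even.*

*Proof.* We use induction on the number of orbits, the empty case being trivial. Let $u$ be the inclusion of an open orbit $O$ and $z$ that of its complement. By induction $z^!K$ is even. By localisation and Lemma 1, it suffices to show that $u^!K$ is even.

Choose $x\in O(k)$, and let $H$ be its reduced stabiliser. The map $G/H\to O$ is a finite universal homeomorphism. It induces $v:\mathcal BH\to[O/G]$, and $u^!K\cong v_*L$ for $L=v^!u^!K$. The atlas $\pi:\mathrm{pt}\to\mathcal BH$ is smooth and $uv\pi=x$, so
$$\pi^*L=\pi^!L\langle-\dim H\rangle=x^!K\langle-\dim H\rangle.$$
This is even. Hence $L$ is even by Proposition 2, and so is $v_*L$. ∎

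## 4. Proof of the theorem

### Morphisms between the generators

We first show that, for both choices of $\Lambda$ and all $i,j$,
$$
\begin{aligned}
&\mathrm{Hom}(P_i,P_j(n)[m])=0&&\text{for }m\ne2n,\\
&\mathrm{Hom}(RP_i,RP_j[m])=0&&\text{for }m\text{ odd},\\
&R:\mathrm{Hom}(P_i,P_j\langle n\rangle)\otimes_\Lambda\mathbb Q_\ell\xrightarrow{\ \sim\ }\mathrm{Hom}(RP_i,RP_j[2n])&&\text{for all }n.
\end{aligned}\tag{2}
$$
The equidimensional parts of $\widetilde{\mathcal N}_j$ are open, closed and $G$-stable, and they inherit (PT). So we may assume that $\widetilde{\mathcal N}_j$ has pure dimension $d$.

Let $X\subset\mathcal N$ be the closed image of $\mu_i$, and let $\nu:\widetilde{\mathcal N}_i\to X$ be the induced map. Put
$$K=\nu_*\mu_i^!P_j\in\mathrm{DM}([X/G]).$$
By adjunction, $\mathrm{Hom}(\mathbf 1,K(n)[m])=\mathrm{Hom}(P_i,P_j(n)[m])$, compatibly with $R$. So (2) says exactly that $K$ is even. By (FO) and Corollary 3, it is enough to show that $x^!K$ is pure Tate for each $x\in X(k)$.

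Let $a:F_i\to\mathrm{pt}$ and $b:F_j\to\mathrm{pt}$ be the fibres of $\mu_i$ and $\mu_j$ over $x$. Both are proper. Since $\widetilde{\mathcal N}_j$ and $G$ are smooth, the $!$-pullback of $\mathbf 1$ along $F_j\to[\widetilde{\mathcal N}_j/G]$ is $b^!\mathbf 1\langle\dim G-d\rangle$. Base change now gives
$$x^!P_j=b_*b^!\mathbf 1\langle\dim G-d\rangle=\mathrm M(F_j)\langle\dim G-d\rangle,\qquad x^!K=a_*a^!(x^!P_j).$$
By (PT) for $F_j$, the motive $x^!P_j$ is pure Tate. The functor $a_*a^!$ sends $\mathbf 1\langle n\rangle$ to $\mathrm M(F_i)\langle n\rangle$, so by (PT) for $F_i$ it preserves pure Tate motives. Thus $x^!K$ is pure Tate, and (2) is proved.

### Assertions 2 and 3

Take $\Lambda=\mathbb Q$. The map $E\otimes\mathbb Q_\ell\to E^{\text{ét}}_\ell$ is a homomorphism of graded algebras, because $R$ is a functor commuting with $\langle1\rangle$. It is bijective by the last line of (2). This is assertion 2.

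Take $\Lambda=\mathbb Q_\ell$. By (2), the natural map
$$\bigoplus_n\mathrm{Hom}(K,L(n))\to\mathrm{Hom}(RK,RL)$$
is bijective when $K$ and $L$ are shifts of twists of the generators $P_i$. Both sides are cohomological in each variable. By the five lemma and passage to summands, first in $K$ and then in $L$, it is bijective for all Springer motives. This is assertion 3.

### Assertion 1

Take $\Lambda=\mathbb Q$. Let $\mathcal P$ be the dg category with objects $(i,n)\in I\times\mathbb Z$ and morphism complexes $\mathrm{RHom}(P_i\langle n\rangle,P_j\langle n'\rangle)$. By the first line of (2), these complexes have cohomology only in degree zero. So both dg functors
$$\mathcal P\longleftarrow\tau_{\le0}\mathcal P\longrightarrow H^0\mathcal P$$
are quasi-equivalences. They identify the derived categories of right modules, matching the representable modules.

The morphisms from $(i,n)$ to $(j,n')$ in $H^0\mathcal P$ are $e_jE^{n'-n}e_i$. Thus right $H^0\mathcal P$-modules are graded right $E$-modules, and the representable ones are the grading shifts $e_iE\langle n\rangle$. The restricted Yoneda functor $L\mapsto\mathrm{RHom}(-,L)|_{\mathcal P}$ therefore gives a triangulated functor
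$$\Phi:\mathrm{DM}^{Spr}_G(\mathcal N,\mathbb Q)\to \mathrm D(\mathrm{Mod}^{\mathbb Z}\text{-}E),\qquad P_i\langle n\rangle\mapsto e_iE\langle n\rangle.$$

By Yoneda's lemma, $\Phi$ is bijective on $\mathrm{Hom}(P_i\langle n\rangle,L)$ for every $L$. The objects $P_i\langle n\rangle$ generate the source as a thick subcategory, so $\Phi$ is fully faithful by the five lemma. The source is idempotent complete, so the essential image of $\Phi$ is the thick subcategory generated by the modules $e_iE\langle n\rangle$. This subcategory is $\mathrm D^{\mathbb Z}_{\rm perf}(E)$. ∎
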